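\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{{\mathbb Z}_{>0}}
\newcommand{\HVir}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
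\numberwithin{equation}{section}

\begin{document}

\title[The Kazhdan--Lusztig correspondence for $W(2,2)$]{The Kazhdan--Lusztig correspondence for $W(2,2)$ and an application to the twisted Heisenberg--Virasoro algebra at level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$W(2,2)$-algebra, twisted Heisenberg--Virasoro algebra, tensor categories, crystals, Takiff algebra}
\subjclass[2020]{Primary 17B69, Secondary 17B68, 18M15, 81R10}

\begin{abstract}
We determine the tensor category formed by the $W(2,2)$-modules of finite length with atypical composition factors. In general these modules are not $C_1$-cofinite, and products of their intertwining operators can diverge. We show that the tensor product still exists and is associative. The resulting monoidal category is the Deligne product of the category of $\slt$-crystals with the Drinfeld category of the Takiff algebra of $\slt$, and it has no braiding. The second factor is the whole category of $C_1$-cofinite modules. As an application, we prove associativity of the tensor product for degenerate modules of finite length over the twisted Heisenberg--Virasoro algebra at level zero.
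\end{abstract}

\maketitle

\section{Introduction}

This paper deals with tensor products of modules for two vertex algebras: the algebra $W(2,2)$, known in physics as BMS$_3$, and the twisted Heisenberg--Virasoro algebra $\HVir$ at level zero. D.~Adamovi\'c and G.~Radobolja \cite{AR1} realized the first inside the second and calculated fusion rules for $\HVir$. They found that the product of two simple modules can be zero, and they expected it to be associative nevertheless \cite[Remark 6.2]{AR1}. In \cite{AR3} they raised the problem of finding the Kazhdan--Lusztig dual of $W(2,2)$. We shall solve both problems for modules of finite length whose composition factors have degenerate highest weights.

Fix non-zero central charges $c_L,c_W$. The Lie algebra $\W=W(2,2)$ is generated by a Virasoro field $L(z)$ of central charge $c_L$ and a field $W(z)$. In terms of $u(z)=\frac{12}{c_W}W(z)=\sum u(n)z^{-n-2}$, the remaining relations are
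$$[L(n),u(m)]=(n-m)u(n+m)+\delta_{n,-m}(n^3-n),\qquad [u(n),u(m)]=0 .$$
Its universal vertex algebra $V$ is simple and self-dual \cite{ZD}. Put
$$\kappa=\frac{c_L-26}{12},\qquad \Delta_p=\frac{1-p^2}{2},\qquad h_{p,r}=1+\kappa\Delta_p-\frac{p(r+1)}2 .$$
Let $L[p,r]$ be the simple module on whose highest weight vector $L(0)=h_{p,r}$ and $u(0)=\Delta_p$. It is called \emph{atypical} if $p,r\in\N$. Let $\cC$ be the category of generalized $V$-modules of finite length with atypical composition factors. Let $\cC_p\subset\cC$ consist of those whose factors are of the form $L[p,r]$, $r\in\N$. The following is known.

\begin{theorem}\label{known}\cite{APRY,H}
$\cC_1$ is the category of $C_1$-cofinite grading-restricted generalized $V$-modules. It is a rigid braided tensor category. Its semisimple objects form a tensor subcategory equivalent to $\Rep SL_2$.
\end{theorem}

This does not describe the non-semisimple part of $\cC_1$. For $p>1$ the modules are not $C_1$-cofinite, and the existence theorems of \cite{H,HLZ} do not apply.

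To state our result we need two categories. Let $\Crys$ be the $\C$-linearization of the category of $\slt$-crystals \cite{HK}. It is the limit $q\to0$ of $\Rep U_q(\slt)$, and it is semisimple with simple objects $B(n)$, $n\ge0$.

Let $\slt\ltimes\overline{\slt}$ be the Takiff algebra, where the bar denotes the abelian ideal. For bases $x_a,x^a$ of $\slt$ which are dual under the trace form, put
\begin{equation}\label{t}
t=\sum_a\big(x_a\otimes\bar x^a+\bar x^a\otimes x_a+2\kappa\,\bar x_a\otimes\bar x^a\big).
\end{equation}
Let $\cD_\kappa$ be the Drinfeld category \cite{Dr} of finite-dimensional modules for the Takiff algebra. Its braiding is the flip composed with $e^{\pi it}$, and its associator comes from the KZ equations $\partial_iF=\sum_{j\neq i}t_{ij}F/(z_i-z_j)$. Its simple objects are the $r$-dimensional simple $\slt$-modules $E_r$.

\begin{theorem}\label{main}
\begin{enumerate}
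\item[(i)] The tensor product $M_1\boxtimes M_2$ of two modules in $\cC$ exists and lies in $\cC$.
\item[(ii)] Products of intertwining operators in $\cC$ converge for small $z_2/z_1$, and iterates converge for small $(z_1-z_2)/z_2$. Analytic continuation through the real region $z_1>z_2>0$ defines associativity isomorphisms which make $\cC$ a monoidal category.
\item[(iii)] There is an equivalence of monoidal categories
$$\Crys\boxtimes\,\cD_\kappa\ \cong\ \cC,\qquad B(p-1)\boxtimes E_r\mapsto L[p,r].$$
It restricts to a braided equivalence $\cD_\kappa\cong\cC_1$.
\end{enumerate}
\end{theorem}

Thus two familiar properties of vertex tensor categories fail for $V$.

\begin{corollary}\label{fail}
The category $\cC$ is not rigid and admits no braiding. For each $p\ge3$ there is a product of two intertwining operators among $V$, $L[2,1]$ and $L[p,1]$ which diverges for $|z_2/z_1|>2/p$.
\end{corollary}

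For $\HVir$ the same method confirms the expectation of \cite{AR1}.

\begin{theorem}\label{HV}
Let $c_{L,I}\ne0$. Consider the generalized $L^{\HVir}(c_L,c_{L,I})$-modules of finite length whose composition factors satisfy $h_I/c_{L,I}-1\in\Z\setminus\{0\}$. They are closed under tensor product, products of two intertwining operators among them converge for $|z_1|>|z_2|>0$, and they form a braided monoidal category.
\end{theorem}

We do not treat modules with other composition factors. The assumption $c_L\neq0$ for $W(2,2)$ enters only through Theorem \ref{known}.

Our proofs regard $u$ as the potential of the equation $\psi''+\frac12u\psi=0$. On atypical simple modules this equation has no monodromy, so correlation functions live on the spectrum of the Gaudin model \cite{FFR,MTV,Ry}. This spectrum is branched over the configuration space, but not over its real points. That is the source of both Theorem \ref{main}(ii) and Corollary \ref{fail}.

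Related ideas occur in physics, for degenerate Virasoro fields \cite{GW}, for BMS$_3$ blocks \cite{Hi} and in the covering map method \cite{LM}. The connection between Bethe vectors and crystals is due to \cite{Va,HKRW}. In Section \ref{assoc} we adapt arguments of \cite{HLZ}, and in Section \ref{KL} we rely on a classification theorem of P.~Etingof and S.~Gelaki \cite{EG}.

\section{Atypical modules and their monodromy}

In this section we attach monodromy operators to a module and use them to bound its size.

By a \emph{module} we mean a direct sum of generalized $L(0)$-eigenspaces, with weights bounded below in each class modulo $\Z$. If these spaces are finite-dimensional, $M$ is \emph{grading-restricted}, and $M'$ is its contragredient. Simple highest weight modules are self-contragredient. Intertwining operators may be logarithmic.

Since $\operatorname{ad}u(0)$ is nilpotent, the generalized eigenspaces of $u(0)$ are submodules. We say that $M$ has \emph{type} $p$ if $u(0)-\Delta_p$ is locally nilpotent on $M$. In particular $\cC=\bigoplus_p\cC_p$. We write $V[p,r]$ for the Verma module, $L_p=L[p,1]$, and $\cO=\C[u(n):n\in\Z]$.

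\begin{theorem}\label{verma}\cite{R,JZ}, \cite[Section 2]{AR2}
Let $p,r\in\N$. The module $V[p,r]$ has a singular vector $U_pv$ of level $p$, with $U_p\in\C[u(-1),\dots,u(-p)]$, which generates $V[p,r-2]$. The quotient $\widetilde L[p,r]$ has length two. Its socle is the non-atypical module $L[p,-r]$, generated by a vector with leading term $L(-p)^rv$. Moreover,
$$\ch L[p,r]=q^{h_{p,r}}(1-q^p)(1-q^{pr})\prod_{k\ge1}(1-q^k)^{-2}.$$
\end{theorem}

Let $\Lambda$ be a commutative algebra, and let $u\in\Lambda((z))$ be congruent to $\Delta_pz^{-2}+O(z^{-1})$ modulo a nilpotent ideal. Put $\mathsf D=\partial_z^2+\frac12u$ and $e_k=z^{k+(1-p)/2}$. Modulo this ideal, $z^2\mathsf De_k=k(k-p)e_k+$ higher terms. Hence there are unique $\psi_0,\psi_p\in e_0\Lambda((z))$ and $o_{kl}\in\Lambda$ such that, for $k,l\in\{0,p\}$, the coefficient of $e_l$ in $\psi_k$ is $\delta_{kl}$ and
$$z^2\mathsf D\psi_k=o_{k0}e_0+o_{kp}e_p .$$
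They are functorial in $\Lambda$. Since $\psi_0\mathsf D\psi_p-\psi_p\mathsf D\psi_0$ has no residue, $o_{00}=o_{pp}$.

We call $u$ \emph{trivial} if all $o_{kl}$ vanish. Every solution of $\mathsf D\psi=0$ in $e_0\Lambda((z))$ is a combination of $\psi_0$ and $\psi_p$. So $u$ is trivial if and only if there is a pair $\Psi$ of such solutions with invertible Wronskian. For a vector field $\eta(z)\partial_z$ put
$$\delta_\eta u=\eta u'+2\eta'u+\eta''',\qquad \ell_\eta\Psi=\eta\Psi'-\tfrac12\eta'\Psi .$$
If $\eps^2=0$, then $\Psi+\eps\ell_\eta\Psi$ is a pair of solutions for $u+\eps\delta_\eta u$. So this deformation preserves triviality.

Let $M$ have type $p$. Taking $\Lambda=\cO/\operatorname{Ann}(m)$ for each $m\in M$, we get operators $o_{kl}$ of degree $l-k$ and fields $\psi_k(z)$ on $M$. On any finite set of vectors, the $o_{kl}$ and the coefficients of $\psi_k$ agree with elements of $\cO$. We have $[L(n),u]=\delta_\eta u$ for $\eta=z^{n+1}$, so $[L(n),o_{kl}]m\in\sum\cO\, o_{k'l'}m$. Therefore
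$$\m M=\sum o_{kl}M$$
and the common kernel of the $o_{kl}$ are submodules. We call $M$ \emph{monodromy-free} if $\m M=0$. A grading-restricted $M$ is monodromy-free if and only if $M'$ is: transpose the $\psi_k$ and replace $z$ by $1/z$.

In $V[p,r]$ we have $o_{00}v=o_{p0}v=0$, so $o_{0p}v$ is singular. The recursion for $\psi_0$ shows that it contains $u(-p)$ and $u(-1)^p$ with non-zero coefficients. Hence it is a multiple of $U_pv$. So a quotient of $V[p,r]$ is monodromy-free precisely when it is a quotient of $\widetilde L[p,r]$.

Now let $M$ be monodromy-free. Rescale $\psi_p$ so that the row $\Psi=(\psi_0,\psi_p)$ has Wronskian $1$. For $\eta=z^{n+1}$, the difference $[L(n),\Psi]-\ell_\eta\Psi$ is again a pair of solutions. Thus
\begin{equation}\label{B}
[L(n),\Psi]=\ell_\eta\Psi+\Psi B_n
\end{equation}
for a traceless matrix $B_n$ of operators, with $B_0=\operatorname{diag}(p/2,-p/2)$. The Jacobi identity gives
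$$[L(m),B_n]-[L(n),B_m]+[B_m,B_n]=(m-n)B_{m+n}.$$
So for each finite-dimensional representation $(E,\rho)$ of $SL_2$, the operators $L(n)+\rho(B_n)$ and $u(n)$ make $M\otimes E$ a monodromy-free module $M[E]$. The functor $M\mapsto M[E]$ is exact, $M[E][E']=M[E\otimes E']$, and $\Hom(M[E],N)=\Hom(M,N[E^*])$.

The module $L_p[E_r]$ has type $p$, and by Theorem \ref{verma} its character is that of $L[p,r]$. Its lowest vector generates a highest weight module with quotient $L[p,r]$. Hence
\begin{equation}\label{twist}
L_p[E_r]\cong L[p,r].
\end{equation}

\begin{lemma}\label{null}
Write $\psi_0^2=\sum_k\xi_kz^{k+1}$. The socle of $\widetilde L[p,1]$ is generated by
$$n_p=\sum_{k=-p}^{-1}\big(L(k)-\kappa u(k)\big)\xi_kv .$$
\end{lemma}

\begin{proof}
Under the embedding of \cite{AR1} we have $u=c'-\frac12c^2$, where $c=-I/c_{L,I}$. Consider the simple $\HVir$-module of highest weight $(h,(1-p)c_{L,I})$. On its vector $v$ put $\xi=z^{1-p}\exp(-\sum_{n>0}c(-n)z^n/n)$. Then $\xi^{1/2}$ solves $\mathsf D\psi=0$, so $\xi$ has the same coefficients $\xi_k$, $k<0$, as $\psi_0^2$. The singular vector formula of \cite{AR3} gives the relation
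\begin{equation}\label{Hnull}
\sum_{k=-p}^{-1}L(k)\xi_kv+(h+p-1)\xi_0v-\tfrac\kappa2\Res(c'\xi)\,v=0 .
\end{equation}
Since $c=-\xi'/\xi$, we have $\frac12\Res(c'\xi)=\Res(u\xi)=\Delta_p\xi_0+\sum_{k<0}u(k)\xi_k$. For $h=h_{p,1}$ we have $h+p-1=\kappa\Delta_p$, so \eqref{Hnull} becomes $n_p=0$. Thus $n_p$ vanishes in $L_p$. It contains $L(-p)v$, so it is non-zero in $\widetilde L[p,1]$.
\end{proof}

\begin{proposition}\label{bound}
Every monodromy-free module in $\cC$ is semisimple. Hence $\m M$ is the radical of $M\in\cC_p$, and
$$\ch(\m^jM/\m^{j+1}M)\le\chi_j\,\ch(M/\m M).$$
Here $\chi_j$ is the character of the $j$-th symmetric power of a space with basis in degrees $-p,0,p$.
\end{proposition}

\begin{proof}
The inequality holds because $\m$ is generated by three commuting operators of these degrees. For semisimplicity, \eqref{twist} and adjunction reduce us to a monodromy-free extension $0\to L_p\to M\to L[p,r]\to0$.

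A highest weight vector of $M$ lying over that of $L[p,r]$ generates a quotient of $\widetilde L[p,r]$ belonging to $\cC$. This quotient is $L[p,r]$, so the extension splits. Such a vector exists if $r>1$, because then $h_{p,r}<h_{p,1}$.

Let $r=1$. On the top of $M$ we have $u(0)-\Delta_p=2o_{00}=0$. So we only have to exclude that $L(0)=h_{p,1}+\eps$ there, with $\eps\neq0$ and $\eps^2=0$. In that case $M$ is a quotient of the deformation of $\widetilde L[p,1]$ over $\C[\eps]$ with this highest weight. The kernel starts at level $p$, so it contains a singular vector $n_p+\eps m$. We may assume that $m$ does not contain $L(-p)v$.

For $k>0$ the vector $u(k)n_p$ does not depend on the weight, so $u(k)m=0$. Suppose that $m\notin\cO v$. Take the part of $m$ of highest degree in the modes of $L$, and let $L(-k)$ be the mode with the largest $k$ occurring in it. Then $k<p$, and $u(k)$ acts on this part as $k(k^2-p^2)\,\partial/\partial L(-k)$, a contradiction. So $m\in\cO v$, and then $L(p)m=0$ because $2p\Delta_p+p^3-p=0$. But $L(p)n_p=2p\eps v\ne0$.
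\end{proof}

\section{Conformal blocks and differential equations}

We now derive the differential equations satisfied by correlation functions.

Let $M_1,\dots,M_n$ be modules with $n\ge2$, let $N$ be grading-restricted, and put $R=\C[z_j,(z_i-z_j)^{-1}]$. For $X\in\{L,u\}$ and $\eta\in R[y,(y-z_j)^{-1}]$ put
$$X[\eta]=\sum_jX^{(j)}[\eta]-X^{(\infty)}[\eta].$$
Here $X^{(j)}[\eta]=\Res_{y=z_j}\eta(y)X(y-z_j)$ acts on $M_j$. The operator $X^{(\infty)}[\eta]$ on $N'$ is the transpose of $\Res\eta(y)X(y)$, with $\eta$ expanded at $\infty$.

Let $K$ be the quotient of $R\otimes N'\otimes M_1\otimes\dots\otimes M_n$ by the images of all $u[\eta]$. The modes of $u$, the operators $L[\eta]$ and the operators $\nabla_j=\partial_j+L(-1)^{(j)}$ act on $K$. So
$$\cV=\cV(M_1,\dots,M_n;N)=K\Big/\sum_\eta L[\eta]K$$
is a $D$-module, right exact in the $M_j$ and in $N'$. A \emph{block} is a $D$-linear map from $\cV$ to a space of functions or formal series. For $n=2$, blocks on $z_1>z_2$ are the same as intertwining operators \cite{FBZ,HLZ}. Compositions of intertwining operators are blocks with values in formal series.

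Given $p_1,\dots,p_n,p\in\N$, let $Z$ be the scheme over $\operatorname{Spec}R$ of the potentials
\begin{equation}\label{oper}
u(y)=\sum_j\Big(\frac{\Delta_{p_j}}{(y-z_j)^2}+\frac{a_j}{y-z_j}\Big),\qquad u(y)=\frac{\Delta_p}{y^2}+O(y^{-3})\ \text{ at }\infty,
\end{equation}
which satisfy $U_{p_j}=0$ at each $z_j$. Let $\Sigma$ be the set of $z$ for which the fibre $Z_z$ is not reduced. We need the $\slt$ case of the results of L.~Rybnikov \cite[Theorem 3.2 and Section 4]{Ry}; see also \cite{MTV}.

\begin{theorem}\label{gaudin}
The algebra $\C[Z_z]$ is the Gaudin algebra acting on the space $\Hom_{SL_2}(E_p,\bigotimes E_{p_j})$, and its dimension is that of this space. If $\Delta_p$ is treated as a variable, one gets the direct sum of these algebras over $p$. The Gaudin algebra has simple spectrum at every real point of $\overline M_{0,n+1}$.
\end{theorem}

Thus $Z$ is finite and \'etale off $\Sigma$, and the closure of $\Sigma$ in $\overline M_{0,n+1}$ has no real points. If $n=2$, or if $n=3$ and some $p_j=1$, then $\Sigma$ is empty.

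\begin{lemma}\label{move}
Let each $M_j$ be monodromy-free of type $p_j$, and let $N$ have type $p$. Then the operators $o_{kl}$ of $N'$ vanish on $K$. If $N$ is monodromy-free and $E=E^1\otimes\dots\otimes E^n$, then
$$\cV(M_1[E^1],\dots,M_n[E^n];N)\cong\cV(M_1,\dots,M_n;N[E^*])$$
after adjoining the square roots of the $z_i-z_j$.
\end{lemma}

\begin{proof}
Fix a vector of $K$. Let $\Lambda$ be the algebra generated by $R$ and all modes of $u$, modulo the annihilator of this vector. By the residue theorem, the series $u$ at the $n+1$ points are expansions of one rational function over $\Lambda$. In particular $\Lambda$ is finitely generated.

Over a finite-dimensional local quotient of $\Lambda$, the equation $\mathsf D\psi=0$ is an iterated extension of Fuchsian equations. So it has regular singularities, and the formal solutions at $z_j$ converge. Its monodromy at $z_j$ is $(-1)^{p_j-1}$. Hence every solution is a rational function divided by $\omega=\prod(y-z_j)^{(p_j-1)/2}$, and $u$ is trivial at $\infty$.

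The finite-dimensional quotients of $\Lambda$ separate its elements, so $u$ is trivial at $\infty$ over $\Lambda$. For the same reason $\omega\Psi_\infty$ is rational over $\Lambda$, where $\Psi_\infty$ is the transpose of the row $\Psi$ of $N$. Expanding at $z_j$, we get $\Psi_\infty=\Psi_jg_j$, where $g_j$ is an $SL_2$-matrix of operators on $K$.

Commuting this identity with $L[\eta]$ and $\nabla_i$ and using \eqref{B}, we obtain
$$[L[\eta],g_j]=g_jB^{(\infty)}[\eta]-B^{(j)}[\eta]g_j,\qquad[\nabla_i,g_j]=-\delta_{ij}B^{(j)}_{-1}g_j .$$
Here $B[\eta]$ is the combination of the $B_n$ given by the expansion of $\eta$. Both $D$-modules in the lemma are quotients of $K\otimes E$. These formulas say that $\bigotimes\rho_j(g_j)$ intertwines the two actions of the $L[\eta]$ and the $\nabla_i$.
\end{proof}

Now take $M_j=L_{p_j}$, with highest weight vector $v_j$ of weight $h_j$. Let $m\in N'$ satisfy $u(k)m=0$ for $k>0$ and $u(0)m=\Delta_pm$. Put $\mathbf v=m\otimes v_1\otimes\dots\otimes v_n$. On $\mathbf v\in K$ the function $u(y)$ has the form \eqref{oper} with $a_j=u(-1)^{(j)}$. So the modes of $u$ act on $\mathbf v$ through $\C[Z]$. Locally off $\Sigma$ we can write $\mathbf v=\sum_b\mathbf v_b$, where $b$ runs over the branches of $Z$.

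Suppose that $N'$ is a highest weight module generated by $m$. By induction on the number of modes of $L$, the space $K$ is generated from the $\mathbf v_b$ by the $\nabla_j$ and $L[\eta]$. Commutators of these operators with $a_j$ commute with all $a_i$. So they preserve the generalized eigenspaces of the $a_j$. Hence locally
\begin{equation}\label{split}
\cV=\bigoplus_b\cV_b,\qquad \cV_b=D\cdot F_b,
\end{equation}
where $F_b$ is the class of $\mathbf v_b$. For $n=2$ there is at most one branch, and in the next calculation $N$ may then be arbitrary.

Fix $b$ and write $F=F_b$. Let $\xi^{(i)}$ be $\psi_0^2$ at $z_i$, and let $\eta_i$ be its polar part. Define the vector field $\vartheta_i=\sum_j\vartheta_i^j\partial_j$ by
$$\vartheta_i^i=(\xi^{(i)}-\eta_i)(z_i),\qquad\vartheta_i^j=-\eta_i(z_j)\quad(j\ne i).$$
In the relation $n_{p_i}=0$, the identity $L[(y-z_i)^{k+1}]=0$ replaces $L(k)$, $k\le-2$, by
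$$-\sum_{j\ne i}\big((z_j-z_i)^{k+1}\nabla_j+(k+1)(z_j-z_i)^kh_j\big)$$
plus a term at $\infty$. The modes $u(k)$ are read off from \eqref{oper}. Since $h_j-1-\kappa\Delta_{p_j}=-p_j$, the result is
\begin{equation}\label{E}
\sum_j\nabla_j(\vartheta_i^jF)-\kappa\sum_j\vartheta_i^ja_jF+\sum_{j\ne i}p_j\eta_i'(z_j)F=-\big[L^{(\infty)}[\eta_i]\,\mathbf v\big].
\end{equation}
If $m$ is singular, the right side vanishes and $\sum_j\nabla_jF=0$.

The vector fields $\vartheta_i$ have a simple meaning. We have $\delta_{\xi^{(i)}}u=0$, and $\eta_i-\xi^{(i)}$ is regular at $z_i$. So $u+\eps\delta_{\eta_i}u$ is a point of $Z$ over $z+\eps\vartheta_i$. Since $Z$ is \'etale, $\delta_{\eta_i}u$ is the derivative of $u$ along $\vartheta_i$.

Let $x(y)$ be the ratio of two solutions. It is a rational function, ramified only at the $z_j$ and $\infty$, with indices $p_j$ and $p$. The deformation $x+\eps\eta_ix'$ moves the value at $z_i$ and fixes the values at the other marked points. So $x(z_i)\ne x(\infty)$ for generic $z$, and we may normalize
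$$x'=\prod_j(y-z_j)^{p_j-1}\prod_k(y-w_k)^{-2}.$$
Let $x_j=x(z_j)$, and let $A_j$ be the leading coefficient of $x'$ at $z_j$. Define $J$ and $S$ by
$$d(x_1-x_n)\wedge\dots\wedge d(x_{n-1}-x_n)\wedge dz_n=J\,dz_1\wedge\dots\wedge dz_n,$$
$$S=\prod_{i<j}(z_i-z_j)^{-(p_i-1)(p_j-1)}\prod_{j,k}(z_j-w_k)^{2(p_j-1)}\prod_{k<l}(w_k-w_l)^{-4}.$$

\begin{lemma}\label{formula}
The equations \eqref{E} with zero right side, together with $\sum_j\nabla_jF=0$, are generically equivalent to
$$\nabla F=d\log\big(S^\kappa J/A_1\cdots A_n\big)\,F .$$
\end{lemma}

\begin{proof}
Since $x'$ has no residues, $S$ is stationary in the $w_k$. As $u$ is the Schwarzian derivative of $x$, we get $\partial_j\log S=a_j$.

We have $\xi^{(i)}=A_i/x'$ up to terms vanishing at $z_i$. The deformation $x+\eps\eta_ix'$ therefore gives
$$\vartheta_i(x_j-x_l)=A_i(\delta_{ij}-\delta_{il}),\qquad\vartheta_i\log A_j=p_j\eta_i'(z_j)\quad(j\ne i).$$
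So \eqref{E} says that $A_i^{-1}\vartheta_i$ preserves the form $S^{-\kappa}A_1\cdots A_nF\,dz_1\wedge\dots\wedge dz_n$. The vector fields $A_i^{-1}\vartheta_i$ are translation invariant and are constant on the $x_j-x_n$. Hence they preserve $J\,dz_1\wedge\dots\wedge dz_n$. Together with $\sum\partial_j$ they span the tangent space, which proves the lemma.
\end{proof}

\begin{theorem}\label{regular}
Let $M_j\in\cC_{p_j}$ and $N\in\cC_p$. Off $\Sigma$, the $D$-module $\cV$ is a vector bundle with a connection which has regular singularities.
\end{theorem}

\begin{proof}
This property passes to quotients and extensions, so we may take all modules simple. By \eqref{twist} and Lemma \ref{move} we may further assume $M_j=L_{p_j}$.

We claim that at every $z\notin\Sigma$ the $\vartheta_i$ span the tangent space modulo translation and dilation. Suppose that $\sum_ic_i\vartheta_i^j=\alpha(z_j)$ for all $j$, with $\alpha$ an affine function. Put $\eta=\sum c_i\eta_i+\alpha$. Then $\delta_\eta u$ is tangent to the reduced fibre $Z_z$, so it is zero. Hence $\eta$ is a quadratic form in the solutions of $\mathsf D\psi=0$. It is $O(y)$ at $\infty$, and such forms make up a space of dimension two. Also $c_i$ is the coefficient of $(y-z_i)^{1-p_i}$ in $\eta$. So the span of the $\vartheta_i$ has dimension at least $n-2$ modulo affine fields, as claimed.

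The relations \eqref{E}, $L[1]=0$ and $L[y]=0$ now express every $\nabla_jF_b$ as a holomorphic multiple of $F_b$. By \eqref{split}, $\cV$ is a coherent sheaf off $\Sigma$, hence a vector bundle. The functions $S,J,A_j$ are algebraic, so regularity follows from Lemma \ref{formula}.
\end{proof}

\section{Existence of tensor products}

In this section we prove Theorem \ref{main}(i). An intertwining operator is \emph{surjective} if its coefficients span the target. The tensor product is the target of an intertwining operator which is universal among those with values in arbitrary modules.

\begin{proposition}\label{simple}
Let $p$ and $r$ run over the integers for which $E_p\subset E_{p_1}\otimes E_{p_2}$ and $E_r\subset E_{r_1}\otimes E_{r_2}$. Then
$$L[p_1,r_1]\boxtimes L[p_2,r_2]=\bigoplus_{p,r}L[p,r].$$
\end{proposition}

\begin{proof}
Let $\Y$ be a surjective intertwining operator with target $N$, and put $\bar N=N/\W^-N$, where $\W^-$ is spanned by the negative modes. By the relations $X[\eta]=0$, each weight space of $\bar N$ is generated over $\C[L(0),u(0)]$ by a component of $\Y(v_1,1)v_2$. On $\bar N$ the equations $U_{p_1}=U_{p_2}=0$ hold with $u(0)$ in place of $\Delta_p$. By Theorem \ref{gaudin}, $u(0)$ is semisimple on $\bar N$, and its eigenvalues are among the $\Delta_p$ of the statement. So $N$ is grading-restricted. By Lemma \ref{move} it is a sum of monodromy-free modules of these types.

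Assume first that $r_1=r_2=1$ and that $N$ has type $p$. The degrees of $S$, $J$, $A_j$ in $z_1-z_2$ are $\Delta_p-\Delta_{p_1}-\Delta_{p_2}$, $p-1$ and $p-p_j$. So Lemma \ref{formula} gives, for every singular $m\in N'$,
\begin{equation}\label{3pt}
F=\mathrm{const}\cdot(z_1-z_2)^{h_{p,1}-h_1-h_2}.
\end{equation}
Hence $\dim\bar N\le1$, and $N$ is a quotient of $\widetilde L[p,1]$.

Suppose that $N=\widetilde L[p,1]$. Choose $m\in N'$ of level $p$ which vanishes on all $u(-k)N$, $k>0$, and has $m(L(-p)v)=1$. Then \eqref{E} applies to $m$. Divide it by $A_i$ and add over $i=1,2$. We have
$$A_1^{-1}\eta_1+A_2^{-1}\eta_2=1/x'-\delta_{p,1},\qquad A_1^{-1}\vartheta_1+A_2^{-1}\vartheta_2=\delta_{p,1}(\partial_1+\partial_2).$$
The terms of order zero cancel, because \eqref{3pt} solves both homogeneous equations. Using $L[1]=0$ we get $[L^{(\infty)}[1/x']\,\mathbf v]=0$. But $1/x'=y^{1-p}(1+O(y^{-1}))$, so $L^{(\infty)}[1/x']m$ is the functional dual to $v$. This forces $\Y=0$, a contradiction. Thus $N$ is $L_p$ or zero, and $\Y$ is unique up to a scalar.

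Conversely, there is a unique block on the Verma modules $V[p_1,1]$, $V[p_2,1]$ and $N'=V[p,1]$ with $F$ as in \eqref{3pt}. It kills $U_{p_j}v_j$ because $Z\neq\emptyset$, and it kills $n_{p_j}$ by Lemma \ref{formula}. Permuting the three points by a M\"obius transformation gives the same at $\infty$. So the block descends to the simple modules, and $L_{p_1}\boxtimes L_{p_2}=\bigoplus L_p$.

In general put $E=E_{r_1}\otimes E_{r_2}$. By Lemma \ref{move}, intertwining operators with monodromy-free target $N$ correspond naturally to
$$\Hom\Big(\bigoplus L_p,N[E^*]\Big)=\Hom\Big(\bigoplus L_p[E],N\Big).$$
The claim now follows from \eqref{twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $M_1,M_2\in\cC$ and let $\Y$ be surjective. Composition series of $M_1$ and $M_2$ filter the target by quotients of the modules in Proposition \ref{simple}. So the target lies in $\cC$, and its length is bounded independently of $\Y$. As in \cite{Mi}, choose $\Y$ with a target of maximal length. For any $\Y'$, the image of $\Y\oplus\Y'$ projects isomorphically onto this target. So $\Y'$ factors through $\Y$.
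\end{proof}

By the universal property, $\boxtimes$ is right exact.

\section{Associativity}\label{assoc}

We shall construct the associativity isomorphisms by continuing blocks through the cell $\Omega_n=\{z_1>\dots>z_n\}$. All given modules in this section lie in $\cC$, and we may assume that each has a single type.

A block on $\Omega_n$ is determined by its restriction to $z_1=1$, $z_n=0$. By Theorems \ref{gaudin} and \ref{regular}, near the closure of this slice in $\overline M_{0,n+1}$ the connection $\cV$ has only regular singularities along the boundary divisor. This has two standard consequences \cite{De}.
\begin{enumerate}
\item[(R1)] Near a boundary point, every block on $\Omega_n$ is a finite sum of holomorphic functions multiplied by powers and logarithms of the equations of the boundary.
\item[(R2)] Let $\zeta=0$ be a face of codimension one. Consider a block whose values are finite sums of terms $\zeta^\alpha(\log\zeta)^k$ times formal Laurent series in $\zeta$, with coefficients analytic on the open face. It converges for small $\zeta$, locally uniformly on the face, and continues to $\Omega_n$.
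\end{enumerate}

\begin{lemma}\label{growth}
Let $\Phi$ be a block on $\Omega_3$, and put $(z_1,z_2,z_3)=(1,z,0)$. The real parts of the exponents in the expansion at $z=0$ of
$$z^{\wt w_2+\wt w_3}\,\Phi(w'\otimes w_1\otimes w_2\otimes w_3)$$
are bounded below, uniformly in the homogeneous vectors $w',w_1,w_2,w_3$.
\end{lemma}

\begin{proof}
In each of the four modules choose a finite-dimensional graded generating subspace stable under the non-negative modes. Let $T$ be their tensor product. Every vector is a combination of monomials in negative modes applied to $T$, with the modes of $L$ to the left of those of $u$.

For $k\ge1$ consider the relations $X[\eta]=0$ with $\eta$ equal to
$$y(y-1)^{1-k},\qquad (y-z)^{1-k}y(1-y)\ \ (k\ge2),\qquad y^{1-k}(1-y),\qquad y^k(y-1).$$
They express $X(-k)^{(1)}$, $z^kX(-k)^{(2)}$, $z^kX(-k)^{(3)}$ and the mode $X(-k)$ on $N'$, respectively, through $zX(-1)^{(2)}$, higher modes at the same point, and non-negative modes. If each mode $X(l)$ at the second or third point is written with the factor $z^{-l}$, all coefficients are regular at $z=0$.

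Remove first the modes of $L$, by induction on their number, and then those of $u$. Up to a fixed power of $z$, our function becomes a combination, with coefficients regular at $0$, of the functions
$$(z\partial_z)^k\,\Phi(\alpha^lw),\qquad w\in T,\quad\alpha=zu(-1)^{(2)}.$$

It remains to bound $l$. The positive modes of $u$ and the operators $u(0)-\Delta_{p_j}$, $u(0)-\Delta_p$ act nilpotently on $T$. So does $U_{p_2}$, because $\m^kM_2=0$ for large $k$. Modulo these modes, $z^{p_2}U_{p_2}$ is a polynomial in $\alpha$ whose leading coefficient is a non-zero constant and whose other coefficients are regular at $0$. A power of this polynomial kills $T$ in $K$, so finitely many $l$ suffice.
\end{proof}

\begin{proposition}\label{factor}
Summing products of intertwining operators gives a natural isomorphism from $\Hom(M_1\boxtimes(M_2\boxtimes M_3),N)$ onto the space of blocks on $\Omega_3$. Summing iterates does the same for $\Hom((M_1\boxtimes M_2)\boxtimes M_3,N)$.
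\end{proposition}

\begin{proof}
We treat products; for iterates put $z_2=0$ and $z_3=-1$ and argue in the same way. The series converge by (R2). The map is injective, because universal intertwining operators are surjective.

Let $\Phi$ be a block. By (R1) its expansion at $z=0$ has the form $(\Y(w_2,z)w_3)(w'\otimes w_1)$, where $\Y(w_2,z)w_3$ is a series with coefficients in $(N'\otimes M_1)^*$. Let $P$ be the span of all these coefficients. Let $X(k)$ act on functionals by composition with $X^{(\infty)}[y^{k+1}]-X^{(1)}[y^{k+1}]$. This is a representation of $\W$.

The relations $X[y^{k+1}]=0$ give the commutator formula for $\Y$, and $D$-linearity gives the $L(-1)$-derivative property. So $P$ is stable under $\W$, and the coefficient of $z^\beta(\log z)^j$ has generalized weight $\beta+\wt w_2+\wt w_3$. By Lemma \ref{growth} the weights are bounded below, so $P$ is a module.

The relations $X[(y-z)^{-l}]=0$, expanded in $z$, give the iterate formula. Hence $\Y$ is an intertwining operator, and $P$ is a quotient of $M_2\boxtimes M_3$.

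Finally, consider the evaluation $N'\otimes M_1\otimes P\to\C$. It satisfies the relations for $\eta\in\C[y^{\pm1}]$ by definition. It satisfies those for $\eta=(y-1)^{-l}$ by the corresponding relations for $\Phi$ and the commutator formula. So it defines an intertwining operator from $M_1$ and $P$ to $N$, whose product with $\Y$ is $\Phi$.
\end{proof}

By Yoneda's lemma we get natural isomorphisms
$$M_1\boxtimes(M_2\boxtimes M_3)\cong(M_1\boxtimes M_2)\boxtimes M_3 .$$
On $\cC_1$ they are those of \cite{H,HLZ}. The unit and commutativity isomorphisms are defined as usual, by the module structure and by skew-symmetry. The next result contains Theorem \ref{main}(ii).

\begin{theorem}\label{coherence}
The category $\cC$ is monoidal. Both hexagon identities hold whenever one of the three modules lies in $\cC_1$.
\end{theorem}

\begin{proof}
The triangle identity is the associativity of an intertwining operator with the action of $V$.

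For the pentagon identity, fix $M_1,\dots,M_4,N$. The closure of $\Omega_4$ in $\overline M_{0,5}$ is a pentagon whose vertices are the five bracketings. Along each edge $\zeta=0$, two or three consecutive points collide. Let $\tau,\tau'$ be the ends of an edge, and let $f$ be a homomorphism from the product with bracketing $\tau$ to $N$.

Composing $f$ with the universal intertwining operators gives a double series. Regard it as a series in $\zeta$. Its coefficients are expansions at $\tau$ of compositions of two intertwining operators. By Proposition \ref{factor} they continue along the open edge. Their expansions at $\tau'$ are obtained by composing $f$ with the associativity isomorphism of this edge.

By (R2) the series in $\zeta$ converges to a block on $\Omega_4$. By (R1) this block has double expansions at $\tau$ and $\tau'$, and these are the two double series just described. A block is determined by its expansion at a vertex, so all five edges yield the same block. Since the double series determines $f$, the pentagon commutes.

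If one of three modules lies in $\cC_1$, then $\Sigma=\emptyset$, and blocks continue along every path in the configuration space. The commutativity isomorphism is continuation along a half-turn of two points, or of a point and a close pair. So the two sides of a hexagon are continuations along homotopic paths, exactly as in \cite[Part VIII]{HLZ}.
\end{proof}

\section{The Kazhdan--Lusztig correspondence}\label{KL}

In this section we identify the two factors of $\cC$ and then show that $\cC$ is their product. The first factor is detected by the following calculation.

\begin{example}\label{ex}\rm
Take $M_1=N=L_p$ with $p\ge2$, and $M_2=M_3=L_2$, at $(z_1,z_2,z_3)=(1,z,0)$. The equation $U_2=u(-2)+\frac12u(-1)^2=0$ at $z$ is quadratic in $a_2$. Its roots are
\begin{equation}\label{roots}
a^\pm=\frac{1-2z\pm\sqrt{p^2z^2-4z+4}}{z(1-z)} .
\end{equation}
Consider the product through the intermediate module $L_s$, $s\in\{1,3\}$. Let $F_\pm$ be the two components \eqref{split} of its value on the highest weight vectors. The operator $u(0)-\Delta_s$ on $L_s$ multiplies $F_\pm$ by $\theta_\pm=za^\pm-3-\Delta_s$, and its $k$-th power kills all levels below $k$. So the order in $z$ of $\theta_+^kF_++\theta_-^kF_-$ tends to infinity with $k$.

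At $z=0$ we have $za^+=3$ and $za^-=-1$. Hence one of $\theta_\pm$ vanishes at $0$ and the other is a unit, and the component belonging to the unit is zero. So $s=1$ gives the branch $+$, and $s=3$ gives the branch $-$. At $z=1$ we have $(z-1)a^\pm=1\mp p$. The same argument shows that the iterate through $L_{p\pm1}$ belongs to the branch $\pm$. The square root in \eqref{roots} does not vanish for real $z$. Therefore \emph{the product through $V=L_1$ continues to an iterate through $L_{p+1}$, and the product through $L_3$ continues to an iterate through $L_{p-1}$.}
\end{example}

\begin{proposition}\label{crys}
The direct sums of the modules $L_p$ form a monoidal subcategory $\mathcal S$ equivalent to $\Crys$.
\end{proposition}

\begin{proof}
By \cite{AS}, $\Crys$ is the additive and idempotent completion of the monoidal category generated by one object, a cup and a cap. The relations are that the circle equals $1$ and that both zigzags are zero.

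Take the inclusion and the projection of $V$ in $L_2\boxtimes L_2=V\oplus L_3$. By Example \ref{ex} with $p=2$, both zigzags vanish. So there is a monoidal functor $\Crys\to\mathcal S$ with $B(1)\mapsto L_2$. By Proposition \ref{simple} and induction it sends $B(p-1)$ to $L_p$. Both categories are semisimple, so it is an equivalence.
\end{proof}

For the second factor we use the following classification.

\begin{theorem}\label{EG}\cite{EG}
Let $\mathcal T$ be a rigid braided tensor category over $\C$ in which the lengths of tensor powers grow at most exponentially. Assume that the squared braiding is trivial on products of simple objects. Then $\mathcal T$ is braided equivalent to the Drinfeld category of a triple $(G,\sigma,t)$. Here $G$ is an affine supergroup scheme, $\sigma\in G$ satisfies $\sigma^2=1$ and acts by parity, and $t\in(S^2\operatorname{Lie}G)^G$ acts by zero on products of simple modules.
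\end{theorem}

\begin{theorem}\label{C1}
There is a braided equivalence $\cC_1\cong\cD_\kappa$ which sends $L[1,r]$ to $E_r$.
\end{theorem}

\begin{proof}
We have $h_{1,r}=(1-r)/2$. So by Theorem \ref{known} and Proposition \ref{simple}, Theorem \ref{EG} applies to $\cC_1$. The semisimple objects form $\Rep SL_2$. The braiding acts as $+1$ on $L[1,3]\subset L[1,2]\boxtimes L[1,2]$, since the corresponding intertwining operator starts with $z^0$. Hence $\sigma=1$, and $G$ is a semidirect product of $SL_2$ with a prounipotent group. Let $\mathfrak n$ be the Lie algebra of the latter.

\emph{Step 1: $\mathfrak n/[\mathfrak n,\mathfrak n]$ is zero or the adjoint representation.} The multiplicity of $E_r$ in it is $\dim\Ext^1(L[1,r],V)$. For $r>1$, a non-split extension is a quotient of $V[1,r]$. So by Theorem \ref{verma} this Ext group embeds in $\Hom(V[1,r-2],V)$, which has dimension $\delta_{r,3}$. A self-extension of $V$ has no vectors of weight $1$. So $L(-1)$ and $u(-1)$ kill its top, and it splits.

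\emph{Step 2: a self-extension of $L[1,2]$.} Let $\eps^2=0$. Consider the Verma module over $\C[\eps]$ with $L(0)v=(-\frac12+\frac32\eps)v$ and $u(0)v=\eps v$. Put
$$s_1=\big(u(-1)+2\eps L(-1)\big)v,\qquad s_2=\big(L(-1)^2-\eps L(-2)+(\tfrac12+\kappa\eps)u(-2)\big)v .$$
Applying $L(1),L(2),u(1),u(2)$, one checks that $s_1$ is singular and that $s_2$ is singular modulo $s_1$. The quotient $M$ by $s_1$ and $s_2$ is a non-split self-extension of $L[1,2]$.

Let $\eps,\eps'$ be the endomorphisms of $M\boxtimes M$ coming from the two factors. The squared braiding is $e^{2\pi i\gamma}$, where $\gamma=L(0)-L(0)^{(1)}-L(0)^{(2)}$ and we may take nilpotent parts. The lowest weight of $M\boxtimes M$ is $-1$, and this weight space detects the composition factors $L[1,3]$. The corresponding component of $\Y(v,z)v$ is $z^\gamma$ times a vector which generates this space under $L(0),u(0),\eps,\eps'$.

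On this component, at $z=1$, the operators $L(-1)$ and $L(-2)$ of the first factor act as $\gamma$ and $-\frac12+\frac32\eps'-\gamma$. The relation $s_1=0$ says that $u(-1)$ acts as $-2\eps\gamma$. Then $u(-2)$ acts as $\eps'+2\eps\gamma$. So $s_2=0$ becomes
$$\gamma^2-\gamma+2\eps\gamma+\tfrac12(\eps+\eps')+(\kappa-\tfrac32)\eps\eps'=0 .$$
Since $\gamma$ is nilpotent, on the weight space $-1$ we obtain
\begin{equation}\label{gamma}
\gamma=\tfrac12(\eps+\eps')+\kappa\eps\eps' .
\end{equation}
The tensor product of $\cC_1$ is exact, so this space is free of rank one over $\C[\eps,\eps']$.

\emph{Step 3: $G$ is the Takiff group.} Under the equivalence, $\gamma$ corresponds to $t$. Setting $\eps'=0$ in \eqref{gamma}, we see that $t$ acts non-trivially on $M\otimes E_2$. So $t$ has a non-zero image in $\mathfrak n/[\mathfrak n,\mathfrak n]\otimes\slt$.

Contraction with $t$ gives a $G$-map $\slt^*=(\operatorname{Lie}G/\mathfrak n)^*\to\mathfrak n$. Its image is central in $\mathfrak n$, because $\mathfrak n$ acts trivially on $\slt^*$. By Step 1 the image maps onto $\mathfrak n/[\mathfrak n,\mathfrak n]$, so it generates $\mathfrak n$. Hence $\mathfrak n=\overline{\slt}$ is abelian.

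\emph{Step 4: the tensor $t$.} Rescale $\overline{\slt}$ so that $M$ corresponds to $E_2\otimes\C[\eps]$, with $\bar x$ acting as $\eps x$. By invariance,
$$t=\sum_a\big(\lambda(x_a\otimes\bar x^a+\bar x^a\otimes x_a)+\mu\,\bar x_a\otimes\bar x^a\big)$$
for some scalars $\lambda,\mu$. On the $E_3$-isotypic part of $M\otimes M$, this acts as $\frac12(\lambda(\eps+\eps')+\mu\eps\eps')$. Comparison with \eqref{gamma} gives $\lambda=1$ and $\mu=2\kappa$, which is \eqref{t}.
\end{proof}

\begin{proposition}\label{equiv}
The functor $\mathsf F(X)=L_p\boxtimes X$ is an equivalence $\cC_1\to\cC_p$.
\end{proposition}

\begin{proof}
For $M\in\cC_p$ let $\mathsf G(M)$ be the summand of type $1$ in $L_p\boxtimes M$. Both functors are right exact and send simple modules to simple modules, so neither increases length. Associativity gives $\mathsf G\mathsf F\cong\mathrm{id}$. Hence $\mathsf F$ is faithful and preserves length, and therefore it is exact.

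Let $X_1,X_2\in\cC_1$ and put $X=X_1\boxtimes X_2^*$. By rigidity of $\cC_1$ and the symmetries of intertwining operators,
\begin{align*}
\Hom(\mathsf FX_1,\mathsf FX_2)&\cong\Hom(L_p\boxtimes X,L_p)\cong\Hom(L_p\boxtimes L_p,X')\\
&=\Hom(V,X')\cong\Hom(X,V)\cong\Hom(X_1,X_2).
\end{align*}
These spaces are finite-dimensional, so $\mathsf F$ is full.

Let $M\in\cC_p$ have simple head $L[p,r]$ and satisfy $\m^kM=0$. Let $P\in\cC_1$ correspond to the Takiff module $E_r\otimes S(\overline{\slt})/S^{\ge k}(\overline{\slt})$. Then $\mathsf F(P)$ has simple head $L[p,r]$ and is killed by $\m^k$. By \eqref{twist},
$$\ch\mathsf F(P)=(\chi_0+\dots+\chi_{k-1})\ch L[p,r].$$
Choose a minimal submodule $M^\circ\subset M\oplus\mathsf F(P)$ which maps onto the diagonal of the two heads. It has simple head, and it maps onto both $M$ and $\mathsf F(P)$. By Proposition \ref{bound}, $\ch M^\circ\le\ch\mathsf F(P)$. So $M^\circ\cong\mathsf F(P)$, and $M$ is a quotient of $\mathsf F(P)$.

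Every object of $\cC_p$ is a sum of submodules with simple head. So it is the cokernel of a map between two objects in the image of $\mathsf F$. As $\mathsf F$ is full and exact, the object itself is in the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By the hexagon identities of Theorem \ref{coherence}, the commutativity isomorphisms lift the inclusion of $\cC_1$ to a monoidal functor into the Drinfeld center of $\cC$. So $(B,X)\mapsto B\boxtimes X$ defines a monoidal functor $\mathcal S\boxtimes\cC_1\to\cC$. It is an equivalence by Proposition \ref{equiv}. Now apply Proposition \ref{crys} and Theorem \ref{C1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fail}]
A dual of $L_2$ would be isomorphic to $L_2$, but both zigzags vanish. A braiding of $\cC$ would restrict to the full subcategory $\Crys$, which has none \cite{AS,EP}.

Consider the product through $V$ in Example \ref{ex}. Its matrix elements on $v_2$ and on $u(-1)v_2$ are $F_+\neq0$ and $a^+F_+$. If both series converge at a point $z_0$, then $a^+$ is meromorphic for $|z|<|z_0|$. But by \eqref{roots}, $a^+$ has branch points at $z=2(1\pm i\sqrt{p^2-1})/p^2$, which have modulus $2/p$.
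\end{proof}

\section{An application to the twisted Heisenberg--Virasoro algebra}

We now prove Theorem \ref{HV}, using the notation of \cite{AR1}. Put $c=-I/c_{L,I}$, and label a highest weight by the number $p$ with $h_I=(1-p)c_{L,I}$. We recall the facts needed for $p\in\Z\setminus\{0\}$.

The maximal submodule of the Verma module is generated by one singular vector of level $|p|$ \cite{B}. For $p>0$ this vector is the left side of \eqref{Hnull}. The simple module is the kernel of the screening operator $Q$ on a Fock module if $p>0$, and its cokernel if $p<0$ \cite[Sections 2 and 4]{AR1}. Up to a shift operator, $Q$ is the residue of the field
$$x'(z)=z^{p-1}\exp\Big(-\sum_{n\ne0}\frac{c(n)}nz^{-n}\Big).$$
So this residue vanishes on the simple modules. For $p<0$ it produces the Schur polynomial singular vector of the Verma module.

Define $K$ and $\cV$ as before, with $I$ in place of $u$. On a tensor product $\mathbf v$ of singular vectors we have $c(y)=\sum(p_j-1)/(y-z_j)$. So $\cV=0$ unless the label $p$ of $N$ satisfies $p-1=\sum(p_j-1)$. Put $x'=\prod(y-z_j)^{p_j-1}$. We call the labels \emph{admissible} if all $p_j>0$, or if exactly one $p_j$ is negative and $p<0$.

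\begin{lemma}\label{Hreg}
Let $M_j$ and $N$ be simple. For non-admissible labels, $\cV$ is generically zero. For admissible labels, it is a vector bundle with a regular singular connection on the whole configuration space.
\end{lemma}

\begin{proof}
The $D$-module $\cV$ is generated by the class $F$ of $\mathbf v$. In the non-admissible case some $p_j$ is negative. The binomial expansion shows that $\Res_{z_j}x'$ is then a non-zero function of $z$, and this function kills $F$.

In the admissible case $x$ is a rational function with a single pole. For each $p_i>0$, relation \eqref{Hnull} gives an equation like \eqref{E}, with the same vector field $\vartheta_i$ and another term of order zero. As in Lemma \ref{formula}, these vector fields and $\sum\partial_j$ span generically. The Fock correlator is a product of powers of the $z_i-z_j$, and it solves the equations. So they are generically equivalent to a regular singular system of rank one.

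It remains to show that the $\vartheta_i$ span modulo affine fields at every point. We argue as in Theorem \ref{regular}. A linear relation gives a vector field $\eta=O(y)$ which preserves $c(y)$, so $\eta=(\lambda x+\mu)/x'$. If all $p_j>0$, there are $n$ fields $\vartheta_i$ and at most two relations. Otherwise there are $n-1$ fields, and the growth condition forces $\lambda x(\infty)+\mu=0$, which leaves at most one relation.
\end{proof}

\begin{lemma}\label{Hsimple}
The target $N$ of a surjective intertwining operator from two simple modules with labels $p_1,p_2$ is either zero, or simple with label $p=p_1+p_2-1\ne0$.
\end{lemma}

\begin{proof}
Apply the preceding argument to the singular vectors of the graded dual of $N$. It shows that $N=0$ for non-admissible labels, and that otherwise $N$ is a highest weight module.

Let $p<0$. On $K$, the function $c(y)$ is rational, with integral residues and with nilpotent higher poles and polynomial part. So $x'=\exp\int c$ is rational. Its residues at $z_1,z_2$ vanish, hence so does its residue at $\infty$. Thus the singular vector of level $|p|$ is zero in $N$.

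Let $p>0$, and suppose that $N$ is not simple. Then $N$ agrees with the Verma module at level $p$. Choose $m\in N'$ of level $p$ which vanishes on all $I(-k)N$, $k>0$, and has $m(L(-p)v)=1$. Adding the two equations gives the same contradiction as in Proposition \ref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HV}]
By Lemma \ref{Hsimple}, the proof of Theorem \ref{main}(i) gives existence of tensor products. Since $I(0)$ is central, all composition factors of an indecomposable module have the same label. So Lemma \ref{Hreg} extends to modules of finite length.

For non-admissible labels there are no non-zero analytic or formal blocks. Then no bracketing has a non-zero map to $N$, and there is nothing to prove. For admissible labels, (R1) and (R2) hold with $\Sigma=\emptyset$, so products converge for $|z_1|>|z_2|>0$. Lemma \ref{growth} holds as well, and is simpler, because the relations $I[\eta]=0$ remove all negative modes of $I$. The proofs of Proposition \ref{factor} and Theorem \ref{coherence} now apply, and they give the hexagon identities for all triples.
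\end{proof}

\end{document}
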